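\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\MN}{\mathcal{MN}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bdry}{\partial}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{The Morse-Novikov number of $2$--knots under spinning and connected sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that spinning a knot in $S^3$ need not double its Morse-Novikov number, answering a question of Endo and Pajitnov. We also compute, from its group, the Morse-Novikov number of any $2$--knot summed with enough spun $5_2$ knots. It follows that any smoothly knotted $2$--sphere with infinite cyclic group, such as the one recently announced, violates additivity.
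\end{abstract}

\maketitle

\section{Introduction}

For a smooth oriented knot $K$ in $S^3$ or $S^4$, a Morse map from the complement of $K$ to the circle is \emph{regular} if near $K$ it is the angular coordinate of a tubular neighborhood. The \emph{Morse-Novikov number} $\MN(K)$ is the smallest number of critical points that such a map can have \cite{PRW,EP}. Endo and Pajitnov proved that the Artin spin $S(k)\subset S^4$ of a knot $k\subset S^3$ satisfies $\MN(S(k))\le 2\MN(k)$, with equality when $\MN(k)\le 2$. They asked whether equality always holds \cite[\S7, Question 2]{EP}. It does not.

\begin{theorem}\label{thm:spin}
For every $m\geq 1$ there is a knot $k\subset S^3$ with
\[\MN(S(k))\le 2\MN(k)-4m.\]
\end{theorem}

The Novikov inequalities cannot give such a result, since spinning doubles the Novikov complex \cite[\S4]{EP}. We count generators of groups instead. The \emph{Novikov ranks} $\rho_+(K)$ and $\rho_-(K)$ of Definition~\ref{def:rank} record how many new generators the commutator subgroup needs in each period of the infinite cyclic cover, going up and going down. They depend only on the knot group and a meridian, and every $2$--knot satisfies $\MN\ge 2\rho_++2\rho_-$. They quantify the invariant of Bieri, Neumann and Strebel \cite{BNS}. Related counts appear in the work of Feighn and Handel \cite{FH} and, as lower bounds for critical points of index $1$, in that of Barraud, Gadbled, Golovko and L\^e \cite{BGGL}.

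In dimension four this bound becomes exact after a suitable connected sum. Throughout, $J=S(5_2)$, and $nK$ is the connected sum of $n$ copies of $K$.

\begin{theorem}\label{thm:stable}
We have $\MN(nJ)=4n$ for all $n$. For every $2$--knot $K$ and all sufficiently large $n$,
\[\MN(K\# nJ)=2\rho_+(K)+2\rho_-(K)+4n.\]
\end{theorem}

Nothing of the kind happens in dimension three, where Baker proved that the Morse-Novikov number is additive \cite[Theorem 1.1]{Baker}. So to obtain Theorem~\ref{thm:spin} we only need one classical knot that has more handles than its group requires. We derive it from Weidmann's graph manifolds of rank two and Heegaard genus three \cite{Weidmann}.

\begin{proposition}\label{prop:double}
Let $D$ be a $28$--twisted Whitehead double of the $(2,15)$--cable of the $(2,3)$--torus knot. Then $\MN(D)\ge 6$, while $\rho_+(D)\le 2$ and $\rho_-(D)\le 2$.
\end{proposition}

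Endo and Pajitnov also asked whether the Morse-Novikov number of $2$--knots is additive \cite[\S7, Question 4]{EP}. Theorem~\ref{thm:stable} shows that a positive answer would imply the smooth unknotting conjecture.

\begin{theorem}\label{thm:sum}
Let $K$ be a $2$--knot with infinite cyclic group that is not smoothly unknotted. Then for all sufficiently large $n$,
\[\MN(K\# nJ)=\MN(nJ)<\MN(K)+\MN(nJ).\]
\end{theorem}

Such a knot has just been announced in the preprint \cite{OAI}. Granting its existence, the additivity question also has a negative answer. We have not checked that preprint, and none of the numbered results here depends on it.

\subsection{Proof sketches}
The full proofs of Theorems~\ref{thm:stable} and \ref{thm:sum} are in \S\ref{sec:proofs}, that of Proposition~\ref{prop:double} is in \S\ref{sec:double}, and that of Theorem~\ref{thm:spin} is in \S\ref{sec:spin}. Here are the two main points.

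\begin{proof}[Sketch of Theorem~\ref{thm:stable}]
The lower bound holds because the Novikov ranks are additive, by a version of Grushko's theorem. For the upper bound, we first change the Seifert hypersurface of $K$ until all but $\rho_+(K)$ of the $1$--handles are redundant as generators. Summing with $J$ amounts to adding an $S^1\times S^3$ and doing surgery on a circle. In a $4$--manifold only the homotopy class of that circle matters, so we may make it run once over a redundant $1$--handle. One of the two $2$--handles of the surgery then cancels that $1$--handle. Further copies of $J$ remove the redundant $3$--handles.
\end{proof}

The economy here, where a relation from one summand is put to work in another, resembles the failure of additivity for deficiency found by Hog, Lustig and Metzler \cite{HLM}.

\begin{proof}[Sketch of Proposition~\ref{prop:double}]
The $28$--surgery $M$ on the cable is one of Weidmann's manifolds. His two generators, together with the surgery slope, generate the group of the cable. That slope lies on the genus one Seifert surface of $D$, so $\rho_\pm(D)\le 2$. On the other hand, this is the only incompressible Seifert surface of $D$, and a handle decomposition of its complement needs at least as many $1$--handles as the Heegaard genus of $M$.
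\end{proof}

\subsection{Questions}
It would be good to have a failure of additivity that does not come from exotic smooth structures. By Theorem~\ref{thm:stable}, a negative answer to the next question would give one among spun knots.

\begin{question}
Is $\MN(S(k))=2\rho_+(k)+2\rho_-(k)$ for every knot $k\subset S^3$?
\end{question}

The knots $mD$ show that the ratio below can be at least $3/2$.

\begin{question}
Is $\MN(k)/(\rho_+(k)+\rho_-(k))$ bounded among non-fibered knots in $S^3$? Can $\rho_+(k)$ and $\rho_-(k)$ differ?
\end{question}

\section{Novikov ranks and circular decompositions}\label{sec:prelim}

All manifolds are smooth and oriented, and $E(K)$ is the exterior of $K$. For groups $A\le B$, let $d(B|A)$ be the least number of elements that generate $B$ together with $A$. We refer to \cite{GS} for handle theory in dimension four.

\subsection{Novikov ranks}

\begin{definition}[\emph{Novikov rank}]\label{def:rank}
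Let $\varphi$ be an automorphism of a group $N$. A pair $A\le B$ of finitely generated subgroups of $N$ is \emph{admissible} for $\varphi$ if $\varphi(A)\le B$ and the translates $\varphi^i(B)$, $i\in\Z$, generate $N$. Let $\rho(\varphi)$ be the minimum of $d(B|A)$ over admissible pairs.

For a knot $K$ with group $G$ and oriented meridian $t$, take $N=[G,G]$ and $\varphi(g)=tgt^{-1}$. The \emph{Novikov ranks} of $K$ are $\rho_+(K)=\rho(\varphi)$ and $\rho_-(K)=\rho(\varphi^{-1})$.
\end{definition}

Oriented meridians are conjugate, so the choice of $t$ does not matter. A classical knot and its spin have the same group and meridian, and hence the same Novikov ranks.

Let $Y\subset E(K)$ be a connected Seifert surface or hypersurface. Cutting $E(K)$ along $Y$ gives a cobordism $W$ from a bottom copy $Y_-$ to a top copy $Y_+$. Put the base point on $\bdry Y_-$, and base $Y_+$ along the meridian. Let $a$ and $b$ be the images of $\pi_1(Y_-)$ and $\pi_1(W)$ in $G$. The image of $\pi_1(Y_+)$ is $\varphi(a)$, and $G=\gen{t,b}$. Thus $(a,b)$ is admissible for $\varphi$ and $(\varphi(a),b)$ is admissible for $\varphi^{-1}$, so
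\begin{equation}\label{eq:seifert}
\rho_+(K)\le d(b|a),\qquad \rho_-(K)\le d(b|\varphi(a)).
\end{equation}

\begin{lemma}\label{lem:lower}
Every $2$--knot $K$ satisfies $\MN(K)\ge 2\rho_+(K)+2\rho_-(K)$.
\end{lemma}

\begin{proof}
By \cite[Proposition 1.3]{EP}, some minimal regular Morse map has no critical points of index $0$ or $4$. Let $m_i$ count those of index $i$. Since $\chi(E(K))=0$, we have $m_2=m_1+m_3$ and $\MN(K)=2m_1+2m_3$. By symmetry it suffices to show that $m_1\ge\rho_+(K)$.

Lift the map to a function $F$ on the infinite cyclic cover of $E(K)$, with the integers as regular values. The boundary $S^2\times\R$ of this cover is simply connected, and we use it as base point. Let $Z_n$ be the component of $F^{-1}[0,n]$ that meets the boundary, and let $A_n\le N$ be the image of $\pi_1(Z_n)$.

As $F$ has no local minima, the number of components of $F^{-1}[0,n]$ does not increase with $n$, so it is eventually constant. From then on, $Z_{n+1}$ is obtained from $Z_n$ by attaching handles, at most $m_1$ of which have index $1$. Hence $d(A_{n+1}|A_n)\le m_1$. The deck transformation takes $Z_n$ into $Z_{n+1}$, so $\varphi(A_n)\le A_{n+1}$. Finally, $N$ is generated by the translates of finitely many loops, and each of these has a translate in $Z_n$ when $n$ is large. So $(A_n,A_{n+1})$ is then admissible.
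\end{proof}

\begin{lemma}\label{lem:52}
$\rho_\pm(J)=\rho_\pm(5_2)=1$.
\end{lemma}

\begin{proof}
Goda showed that $5_2$ has a Seifert surface whose complement is built with one $1$--handle and one $2$--handle, so that $\MN(5_2)=2$ \cite{Goda}. By \eqref{eq:seifert}, $\rho_\pm(5_2)\le1$. Now $H_1(N;\Q)$ is the field $\Q[t]/(2t^2-3t+2)$. If $(A,A)$ were admissible for $\varphi^{\pm1}$, the image of $A$ in this field would be a nonzero finitely generated subgroup carried into itself by $t^{\pm1}$. But neither $t$ nor $t^{-1}$ is an algebraic integer.
\end{proof}

\subsection{Additivity of Novikov ranks}
We need a relative form of Grushko's theorem. The argument is that of Stallings \cite{Stallings}.

\begin{lemma}\label{lem:grushko}
Suppose $B=B_1*\dots*B_r$ is generated by finitely generated subgroups $A_i\le B_i$ and $d$ further elements. Then $\sum_i d(B_i|A_i)\le d$.
\end{lemma}

\begin{proof}
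Consider finite connected based graphs in which each oriented edge has a color $i$ and a label in $B_i$, such that:
\begin{enumerate}
\item every element of $B$ is read by a closed path at the base vertex;
\item certain loops at the base vertex are marked, and the labels of the marked loops of color $i$ generate $A_i$;
\item without the marked loops, the graph has first Betti number $d$.
\end{enumerate}
A subdivided rose is an example. Take one with the fewest vertices. If it has only one vertex, then the labels of color $i$ generate $B_i$, as one sees by retracting $B$ onto $B_i$, and we are done.

Otherwise, by (1), some path with distinct endpoints reads $1$. Choose one with the fewest maximal monochromatic segments. By the normal form for free products, one of these segments reads $1$. It is not closed, or we could delete it. Call its endpoints $u\ne v$, and let $\Delta$ be the component containing it of the subgraph of its color. Choose a vertex $o$ of $\Delta$, taking the base vertex if that lies in $\Delta$. Let $H$ be the group read by the closed paths in $\Delta$ at $o$. The paths in $\Delta$ from $o$ to a vertex $w$ read a coset $Hg_w$. Since $Hg_u=Hg_v$, we may choose the representatives so that $g_o=1$ and $g_u=g_v$.

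Replace $\Delta$ by an edge labeled $g_w$ from $o$ to each other vertex $w$, together with loops at $o$ labeled by the generators of $H$ that come from a maximal tree of $\Delta$. The marked loops of $\Delta$ are among these. This preserves (1)--(3). Now fold the edges to $u$ and $v$ together or, if $o\in\{u,v\}$, contract the edge between them. This again preserves (1)--(3) and removes a vertex, a contradiction.
\end{proof}

\begin{proposition}\label{prop:additive}
$\rho_\pm(K_1\#K_2)=\rho_\pm(K_1)+\rho_\pm(K_2)$.
\end{proposition}

\begin{proof}
For a connected sum, $N=N_1*N_2$ and $\varphi=\varphi_1*\varphi_2$. We show that $\rho(\varphi)=\rho(\varphi_1)+\rho(\varphi_2)$; the same argument applies to the inverses. A free product of admissible pairs is admissible, which gives one inequality.

For the other, let $(A,B)$ be admissible for $\varphi$ with $d(B|A)=\rho(\varphi)$, and put $P_n=\gen{B,\varphi(B),\dots,\varphi^n(B)}$. Then $\varphi(P_n)\le P_{n+1}$. Since $\varphi^{n+1}(A)\le P_n$, also $d(P_{n+1}|P_n)\le\rho(\varphi)$. By Kurosh's theorem,
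\[P_n=P_n^1*P_n^2*C_n,\qquad\text{where } P_n^i=P_n\cap N_i,\]
and the three factors are finitely generated. Let $c_n$ be the rank of $C_n$. The group $P_{n+1}$ is generated by $P_n^1$, $P_n^2$ and $c_n+\rho(\varphi)$ further elements, so Lemma~\ref{lem:grushko} gives
\[d(P_{n+1}^1|P_n^1)+d(P_{n+1}^2|P_n^2)+c_{n+1}\le c_n+\rho(\varphi).\]
The $c_n$ are non-negative integers, so $c_{n+1}\ge c_n$ for infinitely many $n$. Also $N_i$ is generated by the translates of a finite set, which has a translate in $P_n$ for all large $n$. So $(P_n^i,P_{n+1}^i)$ is admissible for $\varphi_i$ when $n$ is large, and we obtain $\rho(\varphi_1)+\rho(\varphi_2)\le\rho(\varphi)$.
\end{proof}

\subsection{Circular decompositions}

\begin{definition}[\emph{Circular decomposition}]
Let $X$ be a compact connected $4$--manifold with $\bdry X=S^2\times S^1$. A \emph{circular decomposition} of $X$ consists of a connected hypersurface $Y$ with $\bdry Y=S^2\times\{pt\}$ and a handle decomposition of the cut-open manifold $W$ on $Y_-$, using $1$--, $2$-- and $3$--handles attached in that order and away from $\bdry Y$. Its \emph{middle level} $L$ is the level just above the $1$--handles.
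\end{definition}

We define $t$, $\varphi$, $a$ and $b$ in $\pi_1(X)$ as before. The group $\pi_1(L)$ is the free product of $\pi_1(Y)$ with one copy of $\Z$ for each $1$--handle, and it maps onto $b$. So each $1$--handle \emph{represents} an element of $b$, well defined up to multiplication by $a$ on either side.

Every $2$--knot exterior has a circular decomposition. One with $m_i$ handles of index $i$ gives a regular Morse map with $m_i$ critical points of index $i$, so
\begin{equation}\label{eq:count}
\MN(K)\le m_1+m_2+m_3=2m_1+2m_3.
\end{equation}
Turning a decomposition upside down exchanges $m_1$ with $m_3$ and $\varphi$ with $\varphi^{-1}$.

If we glue $X$ and $X'$ along copies of $D^2\times S^1$ in their boundaries, then decompositions of the two combine into a decomposition of the result $X\natural X'$. Its handles are those of $X$ and those of $X'$, and its middle level is the boundary sum of their middle levels. Note that $E(K\#K')=E(K)\natural E(K')$.

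\begin{lemma}\label{lem:moves}
Suppose $X$ has a circular decomposition with groups $a\le b$.
\begin{enumerate}
\item For any $z\in b$ we may add a cancelling pair of a $1$--handle and a $2$--handle so that the $1$--handle represents $z$.
\item If some of the $1$--handles represent the set $Z\subset b$, then $X$ has a circular decomposition with the same numbers of handles and with groups $a'=\gen{a,Z}$ and $b'=\gen{b,\varphi(Z)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), introduce a cancelling pair just above $L$, and slide one foot of the new $1$--handle around a loop in $L$ that represents $z$.

For (2), let $H$ be the union of a collar of $Y_-$ with the chosen $1$--handles, and let $Y'$ be the top of $H$. Cutting $X$ along $Y'$ gives the rest of $W$ with $H$ attached on top of it, and we reorder these handles by index. In dimension four, $\pi_1(Y')\to\pi_1(H)$ is an isomorphism, and removing $H$ from $W$ does not change its fundamental group. Hence $a'=\gen{a,Z}$ and $b'=\gen{b,\varphi(a')}=\gen{b,\varphi(Z)}$.
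\end{proof}

\begin{lemma}\label{lem:surgery}
Let $\gamma_1,\dots,\gamma_n$ be disjoint circles in the middle level of a circular decomposition of $X$. Surgery on them, with any framings, yields a manifold with a circular decomposition that has the same $1$--handles and $3$--handles and $2n$ more $2$--handles. Of these, $n$ are attached to the middle level along the $\gamma_j$.
\end{lemma}

\begin{proof}
Both framings of a circle in $X$ are induced by framings in $L$, because $\pi_1(SO(2))\to\pi_1(SO(3))$ is onto. Surgery on $L\times[-1,1]$ along the circles $\gamma_j\times\{0\}$ then produces the double, along its top, of $L\times[-1,0]$ with $2$--handles attached along the $\gamma_j$. This double is a cobordism from $L$ to $L$ made of those $2$--handles and their duals. Insert it at the middle level.
\end{proof}

\section{Proofs of Theorems~\ref{thm:stable} and \ref{thm:sum}}\label{sec:proofs}

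We begin by realizing the Novikov rank with a Seifert hypersurface.

\begin{lemma}\label{lem:redundant}
Suppose $E(K)$ has a circular decomposition with $m_3$ $3$--handles. Then it has another with $m_3$ $3$--handles in which $b$ is generated by $a$ and the elements represented by $\rho_+(K)$ of the $1$--handles.
\end{lemma}

\begin{proof}
Keep track of $a$ and of a finite list $\mathbf y$ with $b=\gen{a,\mathbf y}$. We may add any element of $b$ to the list. By Lemma~\ref{lem:moves} we may also \emph{advance} any part $Z$ of the list, which replaces $a$ by $\gen{a,Z}$ and replaces $Z$ in the list by $\varphi(Z)$. Neither operation changes $m_3$.

Let $(A,B)$ be admissible for $\varphi$, with $B=\gen{A,\mathbf x}$ and $|\mathbf x|=\rho_+(K)$. Advancing the whole list $n$ times makes $a$ contain $b_0,\varphi(b_0),\dots,\varphi^{n-1}(b_0)$, where $b_0$ is the original group $b$. The translates of $b_0$ generate $N$. So after doing this enough times, and replacing $(A,B,\mathbf x)$ by a translate, we may assume that $B\le a$.

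Write $B[i,j]=\gen{\varphi^i(B),\dots,\varphi^j(B)}$, and choose $u$ with $\mathbf y\subset B[-u,u]$. Add to the list a finite generating set $\mathbf s$ of $B$. Advance everything $u$ times, and then advance only the translates of $\mathbf s$ another $u+1$ times. Now $a$ contains $B[0,2u]$, and the list consists of $\varphi^u(\mathbf y)$ and $\varphi^{2u+1}(\mathbf s)$. Both $\varphi^u(\mathbf y)$ and $\varphi^{2u+1}(A)$ lie in $B[0,2u]$. Therefore
\[b=\gen{a,\varphi^{2u+1}(B)}=\gen{a,\varphi^{2u+1}(\mathbf x)}.\]
Finally, use Lemma~\ref{lem:moves}(1) to add $1$--handles representing $\varphi^{2u+1}(\mathbf x)$.
\end{proof}

Next we describe $J$ by surgery. Let $U$ be the unknotted $2$--sphere, and put $X_0=E(U)\#(S^1\times S^3)$.

\begin{lemma}\label{lem:J}
The pair $(S^4,J)$ is obtained from $(S^4\#(S^1\times S^3),U)$ by surgery on a framed circle $\gamma\subset X_0$. Moreover, $X_0$ has a circular decomposition with one $1$--handle, one $3$--handle and no $2$--handles, in which $\gamma$ is freely homotopic into the middle level.
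\end{lemma}

\begin{proof}
Let $\kappa\subset B^3$ be the knotted arc corresponding to $5_2$, so that $(S^4,J)=\bdry\big((B^3,\kappa)\times D^2\big)$. Since $5_2$ is a two-bridge knot, $B^3$ is built from a neighborhood of $\kappa$ by attaching one $1$--handle and one $2$--handle away from $\kappa$. Taking the product with $D^2$ and passing to the boundary gives the first statement.

The group $\pi_1(X_0)$ is free on the meridian $t$ and the element $z$ given by the $1$--handle. After sliding that handle around the meridian, we may assume that $z$ has linking number zero with $\kappa$. So does $\gamma$, which bounds the core of the $2$--handle. Thus $\gamma$ is conjugate to a word in $z,\varphi(z),\dots,\varphi^r(z)$ for some $r$.

Cutting $X_0$ along a $3$--ball bounded by $U$ gives $(B^3\times I)\#(S^1\times S^3)$. This is built from one $1$--handle, representing $z$, and one $3$--handle, so $b=\gen z$. Applying Lemma~\ref{lem:moves}(2) to the single $1$--handle replaces $b$ by $\gen{b,\varphi(b)}$. After $r$ such steps, $b$ contains a conjugate of $\gamma$.
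\end{proof}

Homotopic families of disjoint circles in a $4$--manifold are isotopic. Hence Lemmas~\ref{lem:J} and \ref{lem:surgery} give $E(J)$ a circular decomposition with one $1$--handle and one $3$--handle. In a connected sum the circle $\gamma$ can do more.

\begin{proposition}\label{prop:trade}
Suppose $E(K)$ has a circular decomposition with $m_1$ $1$--handles and $m_3$ $3$--handles.
\begin{enumerate}
\item For some $n$, the exterior $E(K\#nJ)$ has one with $\rho_+(K)+n$ $1$--handles and $m_3+n$ $3$--handles.
\item For some $n$, the exterior $E(K\#nJ)$ has one with $m_1+n$ $1$--handles and $\rho_-(K)+n$ $3$--handles.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (1); turning every decomposition upside down then proves (2). Take the decomposition of Lemma~\ref{lem:redundant}. Call its $1$--handles $x_1,\dots,x_r,y_1,\dots,y_n$, where $r=\rho_+(K)$ and the $x_i$ generate $b$ together with $a$. Let
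\[X=E(K)\natural X_0\natural\cdots\natural X_0\]
with $n$ copies of $X_0$, each decomposed as in Lemma~\ref{lem:J}. The combined decomposition of $X$ has $r+2n$ $1$--handles and $m_3+n$ $3$--handles. Surgery on the $n$ copies $\gamma_1,\dots,\gamma_n$ of $\gamma$ turns $X$ into $E(K\#nJ)$.

The element represented by $y_j$ is equal in $\pi_1(E(K))$ to a word in $\pi_1(Y)$ and the $x_i$. So the middle level $L$ of $X$ contains a loop $\delta_j$ that is null-homotopic in $X$, meets the belt sphere of $y_j$ transversely in one point, and misses the belt spheres of the other $y_i$. The $j$th copy of $X_0$ supplies a loop in $L$ that is freely homotopic to $\gamma_j$ and misses the belt spheres of all the $y_i$. Join this loop to $\delta_j$ by a path that also misses those spheres. By general position we obtain disjoint embedded circles $\gamma_1',\dots,\gamma_n'\subset L$, where $\gamma_j'$ is freely homotopic in $X$ to $\gamma_j$ and meets the belt spheres of the $y_i$ just as $\delta_j$ does.

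An isotopy of $X$, fixed on the boundary, takes the $\gamma_j$ to the $\gamma_j'$. Thus $E(K\#nJ)$ is obtained by surgery on the $\gamma_j'$ with some framings. In the decomposition given by Lemma~\ref{lem:surgery}, the $2$--handles attached along $\gamma_1',\dots,\gamma_n'$ cancel $y_1,\dots,y_n$. This leaves $r+n$ $1$--handles and $m_3+n$ $3$--handles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Lemma~\ref{lem:52} and Proposition~\ref{prop:additive}, $\rho_\pm(K\#nJ)=\rho_\pm(K)+n$. So Lemma~\ref{lem:lower} gives
\[\MN(K\#nJ)\ge 2\rho_+(K)+2\rho_-(K)+4n\]
for all $n$. Since $E(nJ)$ has a circular decomposition with $n$ $1$--handles and $n$ $3$--handles, it follows that $\MN(nJ)=4n$.

Apply Proposition~\ref{prop:trade}(1) to any circular decomposition of $E(K)$. This gives a decomposition of $E(K\#n_1J)$ with $\rho_+(K)+n_1$ $1$--handles. Apply Proposition~\ref{prop:trade}(2) to that one. With $n=n_1+n_2$, we get a decomposition of $E(K\#nJ)$ with $\rho_+(K)+n$ $1$--handles and
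\[\rho_-(K\#n_1J)+n_2=\rho_-(K)+n\]
$3$--handles. Summing with further copies of $J$ gives such a decomposition for every larger $n$. Now \eqref{eq:count} gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Here $N$ is trivial, so $\rho_\pm(K)=0$ and Theorem~\ref{thm:stable} gives the equality. If $\MN(K)$ were zero, then $E(K)$ would fiber over the circle with a simply connected fiber bounded by $S^2$. By the Poincar\'e conjecture, proved by Perelman (see \cite{MT}), the fiber would be a $3$--ball, and $K$ would be smoothly unknotted. So $\MN(K)>0$.
\end{proof}

\begin{remark}
The Morse-Novikov number is additive on all $2$--knots if and only if $\MN(K)=2\rho_+(K)+2\rho_-(K)$ for every $2$--knot $K$. One direction is Theorem~\ref{thm:stable}. The other follows from subadditivity, Lemma~\ref{lem:lower} and Proposition~\ref{prop:additive}.
\end{remark}

\section{A Whitehead double and the proof of Proposition~\ref{prop:double}}\label{sec:double}

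Let $T$ be the $(2,3)$--torus knot, and let $C$ be its cable with winding number $2$ and slope $15/2$. Then $E(C)=E(T)\cup P$, where the cable space $P$ is Seifert fibered over an annulus with one cone point of order $2$. Its group is
\[\pi_1(P)=\gen{x,\mu\mid [x^2,\mu]=1}.\]
Here $\mu$ is the meridian of $C$, $x$ is the exceptional fiber, and $f=x^2$ is the regular fiber. The fiber $f$ has slope $30$ on $\bdry E(C)$ and slope $15/2$ on $\bdry E(T)$. The group of $\bdry E(C)$ is $\gen{f,\mu}$. That of $\bdry E(T)$ is $\gen{f,x\mu^{-1}}$, and the meridian of $T$ is $\mu_T=\mu\cdot x\mu x^{-1}$. Put
\[\sigma=f\mu^{-2}\qquad\text{and}\qquad c=x\mu^{-1}.\]
Then $\sigma$ has slope $28$ on $\bdry E(C)$. Since $c^2=f\mu_T^{-1}$, the curve $c$ has slope $7$ on $\bdry E(T)$. As $f$ is central in $\pi_1(P)$, we have
\begin{equation}\label{eq:klein}
xcx^{-1}=f\mu^{-1}x^{-1}=\sigma c^{-1}.
\end{equation}
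The regular fiber $h$ of $E(T)$ has slope $6$. It is central in $\pi_1(E(T))$, and $c=\mu_Th$.

Let $M$ be the $28$--surgery on $C$. It belongs to the family studied by Weidmann \cite{Weidmann}, and the next two lemmas adapt his argument.

\begin{lemma}\label{lem:generators}
The group $\pi_1(E(C))$ is generated by $\sigma$ and two further elements.
\end{lemma}

\begin{proof}
The trefoil group is generated by $\mu_T$ and a conjugate $g^{-1}\mu_Tg$. So $V=\gen{c,g^{-1}cg}$ and the central element $h$ together generate it. Multiplying $g$ by a power of $h$ does not change $V$, so we may assume that $g\in V$.

Let $H=\gen{\sigma,c,xg}$. By \eqref{eq:klein}, $H$ contains
\[(xg)^{-1}\,\sigma c^{-1}\,(xg)=g^{-1}cg.\]
So it contains $V$, hence $g$, hence $x$ and $\mu=c^{-1}x$. Thus $H$ contains $\pi_1(P)$, and in particular $h$. It therefore contains $\pi_1(E(T))$ as well.
\end{proof}

\begin{lemma}\label{lem:genus}
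The Heegaard genus of $M$ is at least $3$.
\end{lemma}

\begin{proof}
Filling $P$ along $\sigma$ gives the twisted $I$--bundle $Q$ over the Klein bottle, with group $\gen{x,c\mid xcx^{-1}=c^{-1}}$. It has two Seifert fibrations: one over a disk with two cone points of order $2$ and fiber $f$, and one over a M\"obius band with fiber $c$. Neither fiber is $h$, so $M=Q\cup E(T)$ is the torus decomposition of $M$.

Kobayashi's classification \cite{Kobayashi} implies the following. Suppose a closed manifold has a Heegaard splitting of genus two, and its torus decomposition consists of two pieces glued along one torus. Then one piece has a Seifert fibration over a disk or a M\"obius band, and filling the other piece along the regular fiber gives a manifold with cyclic fundamental group. If the base is a M\"obius band, this filling is $S^3$.

There are three fibrations to try. The slopes $f$ and $h$ meet three times. So $E(T)$ filled along $f$ is Seifert fibered over $S^2(2,3,3)$, and $Q$ filled along $h$ is Seifert fibered over $S^2(2,2,3)$. Neither has cyclic fundamental group. Finally, $E(T)$ filled along $c$ has first homology $\Z/7$, so it is not $S^3$.
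\end{proof}

\begin{lemma}\label{lem:slope}
A connected orientable incompressible surface in $E(C)$ with nonempty boundary of slope $28$ is a boundary-parallel annulus.
\end{lemma}

\begin{proof}
We use standard facts on essential surfaces in Seifert fibered spaces \cite[\S1.2]{Hatcher}. Any other such surface $F$ is essential. Isotop it to meet $\bdry E(T)$ minimally, so that $F\cap P$ and $F\cap E(T)$ are essential. A component of $F\cap P$ that meets $\bdry E(C)$ is not vertical, since $28\ne30$. So it is horizontal, and its boundary on $\bdry E(C)$ is a nonzero multiple of $\sigma$. In $H_1(P)$ we have $\sigma=2c$, and $H_1(\bdry E(T))$ injects into $H_1(P)$. Hence this component meets $\bdry E(T)$ in curves of slope $7$. But the only boundary slopes of the trefoil are $0$ and $6$.
\end{proof}

Let $R$ be the plumbing of a Hopf band with the annulus whose core is $C$ and whose framing is $28$, and let $D=\bdry R$. Let $W$ be $E(D)$ cut along $R$, viewed as a sutured manifold with $R_-$ and $R_+$ in its boundary. Deplumbing the Hopf band corresponds to cutting $W$ along a product disk $\Delta$ \cite{Gabai}. What remains is $E(C)$ with two sutures of slope $\sigma$. Thus $W$ is $E(C)$ with one $1$--handle attached, and each of $R_\pm$ is an annulus in $\bdry E(C)$ with core $\sigma$ together with a band that runs once over this $1$--handle. For either sign, and with the base point on $R_\pm$, there is a loop $e$ in $R_\pm$ such that
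\begin{equation}\label{eq:W}
\pi_1(R_\pm)=\gen{\sigma}*\gen{e}\ \le\ \pi_1(E(C))*\gen e=\pi_1(W).
\end{equation}
In particular $R$ is incompressible.

\begin{lemma}\label{lem:unique}
Every incompressible Seifert surface for $D$ is isotopic to $R$.
\end{lemma}

\begin{proof}
By Kakimizu's theorem \cite[Theorem A]{Kakimizu}, any two incompressible Seifert surfaces for a knot are joined, up to isotopy, by a sequence of incompressible Seifert surfaces in which consecutive terms are disjoint in the exterior. So it suffices to show that one which is disjoint from $R$ is parallel to $R$.

Such a surface $R'$ lies in $W$, and its boundary is the suture. Since $R'$ is incompressible and $W$ is irreducible, we may isotop $R'$ to meet $\Delta$ in a single arc. Cutting along $\Delta$ turns $R'$ into an incompressible surface in $E(C)$ that is bounded by the two sutures and has no closed components. It is connected, since $\sigma$ is not null-homologous in $E(C)$. By Lemma~\ref{lem:slope} it is parallel to one of the two annuli of $\bdry E(C)$ between the sutures. Regluing along $\Delta$ shows that $R'$ is parallel to $R_-$ or to $R_+$.
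\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:double}]
Lemma~\ref{lem:generators} and \eqref{eq:W} show that $\pi_1(W)$ is generated by $\pi_1(R_\pm)$ and two further elements, for either sign. So $\rho_\pm(D)\le2$ by \eqref{eq:seifert}.

Write $\MN(D)=2p$. Baker showed that the Morse-Novikov number of a classical knot is realized on an incompressible Seifert surface: for some such surface, the complement is built from a collar of it with $p$ $1$--handles and $p$ $2$--handles \cite[Lemma 1.2]{Baker}. By Lemma~\ref{lem:unique}, $W$ is built in this way from a collar $R_-\times I$.

Attach a $2$--handle to $W$ along the curve $\sigma\subset R_-$, and call the result $W'$. This turns the collar into a solid torus. So $W'$ has a handle decomposition with one $0$--handle, $p+1$ $1$--handles and $p$ $2$--handles. On the other hand, $W'$ is $M$ minus a ball with one $1$--handle attached. Hence adding a $2$--handle and $3$--handles to $W'$ gives $M\#(S^1\times S^2)$, which therefore has Heegaard genus at most $p+1$. Heegaard genus is additive under connected sum \cite{Haken}, so $M$ has genus at most $p$. Lemma~\ref{lem:genus} now gives $p\ge3$.
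\end{proof}

\section{Spun knots and the proof of Theorem~\ref{thm:spin}}\label{sec:spin}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
Fix $m$, and let $k=mD\#\,n(5_2)$. Spinning commutes with connected sum, so $S(k)=S(mD)\#nJ$. By Propositions~\ref{prop:additive} and \ref{prop:double}, $\rho_\pm(S(mD))\le 2m$. Hence, when $n$ is large, Theorem~\ref{thm:stable} gives
\[\MN(S(k))\le 8m+4n.\]
By the additivity of the Morse-Novikov number for knots in $S^3$ \cite[Theorem 1.1]{Baker} and Proposition~\ref{prop:double},
\[2\MN(k)=2m\,\MN(D)+2n\,\MN(5_2)\ge 12m+4n.\]
Thus $\MN(S(k))\le 2\MN(k)-4m$.
\end{proof}

\end{document}
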